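\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\J}{\mathfrak{J}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\bt}{bot}
\DeclareMathOperator{\tp}{top}

\title{The Morita Equivalences and Automorphisms of Quantum Conjugacy Classes and Reflection Equation Algebras}
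\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Valuations on division rings are used to study the reflection equation algebra $\A_q(G)$ and its quotients,
where $G$ is $\GL_n$ or a simply connected simple group and $q$ is not a root of unity.
Every Morita equivalence between quantum conjugacy classes is shown to be given by a Harish-Chandra bimodule,
once the generators are relabelled and rescaled.
Quantum conjugacy classes are classified up to isomorphism, and their automorphism groups are computed.
Finally, the automorphism, isomorphism and Morita equivalence problems are solved for $\A_q(G)$ in every simple type
and for the $n\times n$ reflection equation algebra, whose automorphism group is $(k^\times)^n$.
\end{abstract}

\section{Introduction}

The ground field $k$ has characteristic zero, and the parameters $q,q'\in k^\times$ are never roots of unity.

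The reflection equation algebra $\A_q(\Mat_n)$ is generated by the entries of an $n\times n$ matrix $\mathbf u=(u^i_j)$, subject to
\[
R_{21}\,\mathbf u_1\,R_{12}\,\mathbf u_2=\mathbf u_2\,R_{21}\,\mathbf u_1\,R_{12},
\]
where $R$ is the standard $R$-matrix of type $A$.
It deforms the coordinate ring of $\Mat_n$ in such a way that conjugation by $\GL_n$ becomes an action of $U_q(\mathfrak{gl}_n)$.
There is a similar deformation $\A_q(G)$ of the coordinate ring of $G$ when $G$ is $\GL_n$ or a simply connected simple group.
Its quotients by suitable invariant ideals play the role of coordinate rings of closures of conjugacy classes.
We call them \emph{quantum conjugacy classes} (Definition \ref{def:class}).
For $G=\SL_2$ they are Podle\'s spheres.

These algebras were built to carry a quantum group action, and we ask how much of that action is determined by the ring alone.
Before quantization the answer is almost nothing, since the coordinate ring of $\Mat_n$ is a polynomial ring.
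The action is not determined for enveloping algebras either: the minimal primitive factors of $U(\mathfrak{sl}_2)$
have infinite dimensional automorphism groups \cite{Di}.
Ebrahim \cite{Eb} found the opposite behavior in $\A_q(\Mat_2)$, whose automorphisms only rescale the four generators.

We prove that in every type the action is determined by the ring, and for a quantum conjugacy class even by its module category.
Call an isomorphism \emph{standard} if it relabels and rescales the Chevalley generators (Definition \ref{def:standard}).
Our results are the following.
\begin{itemize}
\item An invertible bimodule between two quantum conjugacy classes becomes a Harish-Chandra bimodule after a twist by a standard isomorphism
(Theorem \ref{thm:morita}). No equivariance is assumed, and the two classes may come from different groups and parameters.
\item Every isomorphism between quantum conjugacy classes is standard (Theorem \ref{thm:iso}).
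\item For simple $G$, the group $\Aut(\A_q(G))$ is generated by the adjoint torus, the center of $G$ and the diagram automorphisms
(Theorem \ref{thm:autG}). For every $n\geq2$, $\Aut(\A_q(\Mat_n))\cong(k^\times)^n$ (Theorem \ref{thm:autM}).
Within each of these two families, Morita equivalent algebras are isomorphic, and we say exactly when this happens.
\end{itemize}
The first result reduces the Morita classification of quantum conjugacy classes to the question of which Harish-Chandra bimodules are invertible.
We derive a condition on highest weights from it (Corollary \ref{cor:weights}), but we do not list the invertible bimodules.
We also do not treat quotients that have zero divisors, or classes of singular matrices.

The proofs rest on one observation.
Conjugation by a Chevalley generator $X$ is diagonalizable on the algebra.
Local nilpotence of the adjoint action says that on each weight space the eigenvalues lie in a \emph{one-sided} geometric progression.
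Suppose that $X'$ is a second element with this property.
If the expansion of $X'$ into eigenvectors for $X$ reached too far in the permitted direction,
then conjugation by $X'$ would have eigenvalues in the forbidden direction.
This forces $X'$ to be conjugate to a multiple of $X$.

\paragraph{Brief History}
Reflection equation algebras were put in their present form by Majid \cite{Ma}.
Joseph and Letzter \cite{JL1,JL2,JL3} developed the structure of $\A_q(G)$, in the guise of the locally finite part of $U_q(\mathfrak g)$.
Domokos and Lenagan \cite{DL} proved that $\A_q(\Mat_n)$ is a noetherian domain, and Jordan and White \cite{JW} gave generators for its center.
Explicit quantizations of semisimple conjugacy classes are due to Donin and Mudrov \cite{DM,Mu}.

The earlier results closest to ours are in rank one, where the algebras are generalized Weyl algebras.
Ebrahim \cite{Eb} computed $\Aut(\A_q(\Mat_2))$, along with the prime spectrum.
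Isomorphisms of Podle\'s spheres and related algebras were determined in \cite{BJ,RS,Kr},
and De Commer \cite{DC} classified the \emph{equivariant} Morita equivalences between Podle\'s spheres.
The corresponding problems for $U(\mathfrak{sl}_2)$ were solved by Dixmier \cite{Di} and Hodges \cite{Ho}.
In higher rank, Yakimov \cite{Y1,Y2} computed the automorphism groups of $U_q^+(\mathfrak g)$ and of square quantum matrices
by means of a rigidity theorem for quantum tori.
Wang \cite{Wa} has recently studied how automorphisms of $U_q(\mathfrak g)$ act on its Cartan part and its center.

Several of our ideas have precedents.
Starting from the normal elements is the usual first step, as in \cite{Eb}.
Decomposing into eigenvectors for conjugation is a form of Cauchon's deleting derivations procedure \cite{Ca}.
Comparing the two ends of a Laurent expansion is in the spirit of \cite{Y1}, although we need neither a quantum torus nor a connected grading.

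\paragraph{Paper Outline}
Section \ref{sec:div} contains the ring theory, with leading terms in section \ref{sec:lead} and invertible bimodules in section \ref{sec:bimod}.
Section \ref{sec:class} applies it to quantum conjugacy classes.
The facts that we quote are collected in section \ref{sec:setup}, and the valuations are constructed in section \ref{sec:val}.
Morita equivalences and isomorphisms are determined in sections \ref{sec:morita} and \ref{sec:iso}.
Section \ref{sec:rea} returns to the reflection equation algebras.
The appendix shows that every Verma module gives a quantum conjugacy class.

\paragraph{Notation}
Algebras, homomorphisms and Morita equivalences are $k$-linear, and $k$ acts centrally on bimodules.
We write $\Ad x$ for the map $d\mapsto xdx^{-1}$, and $\Fract B$ for the division ring of fractions of a noetherian domain $B$.
Valuations take values in $\Z\cup\{\infty\}$ and vanish on $k^\times$.
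For a valuation $v$ and a set $S$ we put $v(S)=\inf_{s\in S}v(s)$. The set $\N$ contains $0$.

\section{Conjugation in Division Algebras}\label{sec:div}

\subsection{Leading Terms}\label{sec:lead}

\begin{definition}
Let $\tau$ be an automorphism of a division algebra $D$, and let $t\in k^\times$ have infinite order. Put
\[
D[m]=\ker(\tau-t^m),\qquad D[\tau]=\bigoplus_{m\in\Z}D[m].
\]
Elements of the spaces $D[m]$ are called \emph{homogeneous}.
The pair $(\tau,t)$ \emph{splits} $D$ if $D[1]\neq0$ and $D[\tau]$ generates $D$ as a division ring.
\end{definition}

Assume for the rest of this subsection that $(\tau,t)$ splits $D$, and choose a nonzero $y\in D[1]$.
Then $D[\tau]$ is a skew Laurent ring in $y$ over the division ring $D[0]$, and $D$ is its ring of fractions.
Each $d\in D^\times$ therefore has one expansion as a Laurent series in $y$ and another as a Laurent series in $y^{-1}$.
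Let
\[
\bt(d)\in D[\ord d],\qquad \tp(d)\in D[\deg d]
\]
be the lowest term of the first expansion and the highest term of the second.
The maps $\bt$ and $\tp$ are multiplicative, and $\ord$ and $-\deg$ are valuations on $D$.

\begin{proposition}\label{prop:lead}
Let $d,x\in D^\times$.
\begin{enumerate}
\item\label{lead1} If $d\in D[\tau]$, then $\ord d\leq\deg d$, with equality only if $d$ is homogeneous.
\item\label{lead2} An automorphism of $D$ that commutes with $\tau$ commutes with $\bt$ and $\tp$.
\item\label{lead3} If $\ord d=m$, then $\ord(\tau(d)-t^md)>m$. In particular, if $d$ is an eigenvector of $\tau$, then its eigenvalue is $t^m$.
\item\label{lead4} If $f$ is a polynomial over $k$ and $f(\Ad x)(d)=0$, then $f(\Ad \tp(x))(\tp(d))=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assertion \ref{lead1} is clear.
An automorphism commuting with $\tau$ preserves each $D[m]$, so assertion \ref{lead2} holds on $D[\tau]$, and it extends to fractions by multiplicativity.
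It shows that $\bt(\tau(d))=t^m\bt(d)$, which gives assertion \ref{lead3}.
For assertion \ref{lead4}, the elements $x^jdx^{-j}$ all have the same degree, so a linear relation among them also holds among their top terms.
\end{proof}

The next lemma is the observation described in the introduction.

\begin{lemma}\label{lem:onesided}
Let $x,x'\in D^\times$, and suppose that $\tp(x')\,x\,\tp(x')^{-1}=t^{-s}x$.
Let $a\in k^\times$, and let $y_0,y_1,\ldots\in D^\times$ be such that for every $N$,
\begin{enumerate}
\item $\tp(y_N)\in k^\times\tp(y_0)\,x^N$, and
\item $y_N$ is a sum of eigenvectors of $\Ad x'$ with eigenvalues in $a\,t^{\N}$.
\end{enumerate}
Then $s\leq0$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:lead}.\ref{lead4}, each $\tp(y_0)x^N$ is a sum of eigenvectors of $\Ad\tp(x')$ with eigenvalues in $at^\N$.
Let $at^m$ be an eigenvalue that occurs for $N=0$.
Then $at^{m-sN}$ occurs in $\tp(y_0)x^N$. Hence $m-sN\geq0$ for all $N$.
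\end{proof}

\subsection{Invertible Bimodules}\label{sec:bimod}

Let $B$ and $B'$ be noetherian domains, let $P$ be an invertible $(B,B')$-bimodule, and put $D=\Fract B$.
The domain $B'$ is an order in the endomorphism ring of the $D$-vector space $D\otimes_BP$, so this space is one dimensional.
A choice of basis vector embeds $P$ and $B'$ in $D$, and then
\begin{gather*}
B'=\{d\in D\mid Pd\subseteq P\},\qquad \Fract B'=D,\\
P^{-1}=\{d\in D\mid Pd\subseteq B\},\qquad PP^{-1}=B,\qquad P^{-1}P=B'.
\end{gather*}
A different choice replaces $P$ by $Pd$ and $B'$ by $d^{-1}B'd$ for some $d\in D^\times$.
The map $I'\mapsto PI'P^{-1}$ is a bijection from ideals of $B'$ to ideals of $B$.
It preserves products, and hence prime ideals.
See \cite[Chapter 3]{MR} for these standard facts.

If $v$ is a valuation on $D$ with $v(B)=0$, then $v(P)$ and $v(P^{-1})$ are finite, because $P$ and $P^{-1}$ are finitely generated $B$-modules.
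Their sum is $v(B)=0$.
Call $c\in B$ a \emph{uniformizer} for $v$ in $B$ if
\[
v(B)=0,\qquad v(c)=1,\qquad cB=Bc=\{b\in B\mid v(b)>0\}.
\]
In that case $cB$ is a completely prime ideal.

\begin{lemma}\label{lem:val}
Let $c$ be a uniformizer for $v$ in $B$, and let $c'$ be a uniformizer for $v'$ in $B'$.
If $cP=Pc'$, then $v=v'$ and $cP=\{p\in P\mid v(p)>v(P)\}$.
\end{lemma}
\begin{proof}
Let $p\in P\setminus cP$. Then $pP^{-1}\not\subseteq cB$, so $v(pr)=0$ for some $r\in P^{-1}$.
This gives $v(p)\leq-v(P^{-1})=v(P)$, so $v(p)=v(P)$.
It follows that, for any nonzero $p\in P$, the number $v(p)-v(P)$ is the largest $n$ with $p\in c^nP$.
By symmetry, $v'(p)-v'(P)$ is the largest $n$ with $p\in P(c')^n=c^nP$.
So the group homomorphism $v-v'$ on $D^\times$ is constant on $P\setminus\{0\}$.
Since $BP\subseteq P$, it vanishes on $B\setminus\{0\}$, and hence on $D^\times$.
\end{proof}

\begin{lemma}\label{lem:diag}
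Let $c\in B$ and $c'\in B'$ be nonzero, with $cP=Pc'$.
Assume that $\Ad c$ acts diagonalizably on $B$ with eigenvalues in $t^\Z$, where $t\in k^\times$ has infinite order,
and that the units of $B'$ are scalars.
If the operator $\theta:p\mapsto cp(c')^{-1}$ is locally finite on $P$, then it is diagonalizable.
\end{lemma}
\begin{proof}
Let $P=\bigoplus_fP_f$ be the primary decomposition for $\theta$, indexed by monic irreducible polynomials with nonzero constant term.
Write $f_m$ for the monic polynomial whose roots are those of $f$ multiplied by $t^m$.
The $f_m$ are distinct, as their constant terms show.
If $b\in B$ and $cb=t^jbc$, then $\theta(bp)=t^jb\,\theta(p)$, so $bP_{f_m}\subseteq P_{f_{m+j}}$.
The left $B$-module $P\subseteq D$ is indecomposable, so $P=\bigoplus_mP_{f_m}$ for a single $f$.
The bijection that equals $t^{-m}\theta$ on $P_{f_m}$ is left $B$-linear.
It is therefore right multiplication by a unit of $B'$, which is a scalar.
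\end{proof}

\section{Quantum Conjugacy Classes}\label{sec:class}

\subsection{Definitions and Known Facts}\label{sec:setup}

Let $G$ be a simply connected simple group, or $\GL_n$ with $n\geq2$.
Let $\Lambda\supseteq Q$ be its weight and root lattices, $\alpha_1,\ldots,\alpha_\ell$ the simple roots,
$\omega_1,\ldots,\omega_\ell$ the fundamental weights, and $(a_{ij})$ the Cartan matrix.
The invariant form is normalized so that short roots have $(\alpha,\alpha)=2$.
For $\GL_n$ we have $\ell=n-1$ and $\Lambda=\Z^n$, and we put $\omega_i=\varepsilon_1+\cdots+\varepsilon_i$ for $i\leq n$. Write
\[
q_{ij}=q^{(\alpha_i,\alpha_j)},\qquad q_i=q^{(\alpha_i,\alpha_i)/2},\qquad \chi_i(\beta)=q^{(\alpha_i,\beta)}.
\]

Let $U$ be the $Q$-graded algebra generated by elements $E_i$, $F_i$ and $c_\lambda$ ($\lambda\in\Lambda$), of weights $\alpha_i$, $-\alpha_i$ and $0$,
with the relations
\begin{gather}
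c_0=1,\qquad c_\lambda c_\mu=c_{\lambda+\mu},\qquad c_\lambda u=q^{-2(\lambda,\beta)}uc_\lambda\quad\text{for $u$ of weight $\beta$},\label{eq:cc}\\
E_iF_j-q_{ij}^{-1}F_jE_i=\delta_{ij}(c_{-\alpha_i}-1),\label{eq:EF}\\
\partial_{E_i}^{\,1-a_{ij}}(E_j)=\partial_{F_i}^{\,1-a_{ij}}(F_j)=0\quad\text{for $i\neq j$}.\notag
\end{gather}
We call $E_i$ and $F_i$ the \emph{generators of index $i$}. For either of them, the operator $\partial_X$ is defined by
\[
\partial_X(u)=Xu-\chi_i(\beta)\,uX\qquad\text{for $u$ of weight $\beta$}.
\]
We abbreviate $c_{\omega_i}$ to $c_i$.

In the notation of \cite{Ja}, with the torus enlarged to $\Lambda$, the algebra $U$ is the subalgebra of $U_q(\mathfrak g)$
generated by the elements $E_i$, $(q_i-q_i^{-1})F_iK_i$ and $K_{-2\lambda}$.
It is a module algebra for the adjoint action of $U_q(\mathfrak g)$.
On each weight space the Chevalley generators act by nonzero multiples of the operators $\partial_X$.
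For dominant $\lambda$, let $\A(\lambda)$ be the submodule generated by $c_\lambda$.
We use the following known facts. They are insensitive to extension of the ground field.

\begin{itemize}
\item[(K1)] The algebra $U$ is noetherian and has a triangular decomposition.
Filter it by giving $E_i$ and $F_i$ degree one and $c_\lambda$ degree zero. The associated graded algebra is a domain.
See \cite{Ja} and \cite[I.6]{BG}.
\item[(K2)] Each $\A(\lambda)$ is finite dimensional, and $\A=\bigoplus_\lambda\A(\lambda)$ is a noetherian subalgebra of $U$.
It is a semisimple module, and its isotypic components are finitely generated over its center.
See \cite{JL1,JL2}, \cite[Chapter 7]{Jo}, and \cite{VY} for arbitrary $q$ that is not a root of unity.
\item[(K3)] The algebra $\A$ is the reflection equation algebra $\A_q(G)$.
The space $\A(\lambda)$ is spanned by the entries of a matrix that is invertible over $\A$. In particular $\A\cdot\A(\lambda)=\A$.
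See \cite{Ma} and \cite[Chapter 10]{KS}.
\item[(K4)] For $G=\GL_n$, the subalgebra $\bigoplus_{\lambda_n\geq0}\A(\lambda)$ is $\A_q(\Mat_n)$, and $\A=\A_q(\Mat_n)[c_n^{-1}]$.
After renumbering, the $u^i_j$ form a basis of $\A(\omega_1)$, with weights $\varepsilon_i-\varepsilon_j$.
The center of $\A_q(\Mat_n)$ is a polynomial ring in which $c_n$ is one of the variables.
See \cite{DL,JW}.
\item[(K5)] For each $N$ there is an $N'$ such that, in any $U_q(\mathfrak g)$-module, a vector killed by every $E_i^N$
is killed by every monomial of length $N'$ in the $E_i$. The same holds for the $F_i$.
Consequently a weight vector on which all $E_i$ and $F_i$ act nilpotently generates a finite dimensional module.
This follows from \cite[5.9]{Ja}.
\end{itemize}
For a generator $X$ of index $i$, the element $\partial_X(c_i)$ is a nonzero multiple of $Xc_i$.
Hence $Xc_i\in\A$, and $U$ is obtained from $\A$ by inverting the normal elements $c_1,\ldots,c_\ell$.

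Primes will indicate the same objects for a second pair $(G',q')$.
We always assume that $G$ and $G'$ are both simple or both general linear.

\begin{definition}\label{def:standard}
Let $\pi$ be an isomorphism from the based root datum of $G$ to that of $G'$.
Let $\xi:\Lambda/Q\to k^\times$ be a character, and let $a_1,\ldots,a_\ell\in k^\times$.
A \emph{standard isomorphism} $U\to U'$ is given by $c_\lambda\mapsto\xi(\lambda)c'_{\pi\lambda}$ together with
\[
\begin{array}{lll}
E_i\mapsto a_iE'_{\pi i}, & F_i\mapsto a_i^{-1}F'_{\pi i} & \text{if $q'_{\pi i,\pi j}=q_{ij}$ for all $i,j$, or}\\[0.3em]
E_i\mapsto a_iF'_{\pi i}, & F_i\mapsto -q_{ii}a_i^{-1}E'_{\pi i} & \text{if $q'_{\pi i,\pi j}=q_{ij}^{-1}$ for all $i,j$.}
\end{array}
\]
\end{definition}

These assignments respect the relations.
They intertwine the operators $\partial_X$ up to scalars, so they map $\A(\lambda)$ onto $\A'(\pi\lambda)$ and $\A$ onto $\A'$.
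The various conventions for (K3) and (K4) in the literature differ by standard isomorphisms.
When $(G',q')=(G,q)$, only the first kind occurs.

\begin{definition}\label{def:class}
Let $\J$ be an ideal of $U$ such that $\Ub=U/\J$ is a noncommutative domain.
Let $B$ be the image of $\A$ in $\Ub$, and let $D=\Fract B=\Fract\Ub$.
We call $B$ a \emph{quantum conjugacy class} if the center of $D$ is $k$.
\end{definition}

This copies the description of the closure of a noncentral conjugacy class as an irreducible invariant subvariety, other than a point,
with no nonconstant invariant rational functions.
Proposition \ref{prop:verma} provides an example for every highest weight.
The condition on the center can always be arranged: if $D$ has center $\F$, then $B\F\subseteq D$ is a quantum conjugacy class over $\F$.

\subsection{Valuations}\label{sec:val}

Let $B$ be a quantum conjugacy class.
If a generator of index $i$ vanished in $\Ub$, then (\ref{eq:EF}) would give $c_{-\alpha_i}=1$.
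By (\ref{eq:cc}), the generators of index $j$ would vanish whenever $a_{ij}\neq0$.
The Dynkin diagram is connected, so $\Ub$ would be commutative.
Thus all $E_i$ and $F_i$ are nonzero in $D$.

The operators $\Ad c_\lambda$ separate weights, so $\Ub$ and $B$ are $Q$-graded.
If $d\in D$ is a joint eigenvector of these operators, then the nonzero left ideal $\{b\in B\mid bd\in B\}$ is stable under them, and so it is graded.
Hence $d$ is a fraction of two weight vectors of $B$.
The joint eigenspaces in $D$ are therefore the \emph{weight spaces}
\[
D_\beta=\{d\in D\mid c_\lambda d=q^{-2(\lambda,\beta)}dc_\lambda\text{ for all }\lambda\},\qquad\beta\in Q.
\]
Moreover, $\chi_i$ defines an automorphism of $D$ that acts on $D_\beta$ as the scalar $\chi_i(\beta)$.

For a generator $X$ of index $i$ and weight $\gamma=\pm\alpha_i$, put
\[
\tau_X=\Ad X\circ\chi_i^{-1},\qquad t_X=\chi_i(\gamma)=q_{ii}^{\pm1}.
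\]
We attach a subscript $X$ to the notation of section \ref{sec:lead} for this pair.
The automorphism $\tau_X$ commutes with each $\Ad c_\lambda$, and
\[
X\in D[-1]_X,\qquad c_\lambda\in D[\langle\lambda,\alpha_i^\vee\rangle]_X.
\]
For $d\in D_\beta$ we have
\begin{equation}\label{eq:partial}
\partial_X(d)=\chi_i(\beta)\,(\tau_X(d)-d)\,X.
\end{equation}
By induction, $\partial_X^N(d)$ is a nonzero multiple of $\big(\prod_{m=0}^{N-1}(\tau_X-t_X^m)\big)(d)\,X^N$. Therefore
\begin{equation}\label{eq:nilp}
\partial_X^N(d)=0\quad\Longleftrightarrow\quad d\in D[0]_X\oplus\cdots\oplus D[N-1]_X.
\end{equation}
Since $\partial_X$ is locally nilpotent on $B$, we get $\Ub\subseteq D[\tau_X]$ and $\ord_X(B)=0$.
In particular $(\tau_X,t_X)$ splits $D$.
The maps $\bt_X$ and $\tp_X$ preserve weight spaces, by Proposition \ref{prop:lead}.\ref{lead2}.

\begin{proposition}\label{prop:val}
Let $B$ be a quantum conjugacy class.
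\begin{enumerate}
\item\label{val1} The valuations $\ord_{E_i}$ and $\ord_{F_i}$ are equal. Denoting both by $v_i$, we have
$v_i(c_j)=\delta_{ij}$ and $v_i(E_j)=v_i(F_j)=-\delta_{ij}$.
\item\label{val2} $B=\{u\in\Ub\mid v_i(u)\geq0\text{ for all }i\}$, and $c_i$ is a uniformizer for $v_i$ in $B$.
\item\label{val3} The space $B(N)=\{b\in B\mid\deg_Xb<N\text{ for all generators }X\}$ is finite dimensional for every $N$.
The units of $B$ are scalars.
\item\label{val4} For each generator $X$, every nonzero ideal of $B$ contains a nonzero element that is homogeneous for $\tau_X$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{\ref{val1}:} Drop the index $i$, and put $t=t_E=t_F^{-1}$.
Relation (\ref{eq:EF}) says that $\partial_E(F)=c_{-\alpha}-1$, whose terms have degrees $-2$ and $0$ for $\tau_E$.
By (\ref{eq:partial}), $F$ has components only in degrees $-1$, $0$ and $1$, and $\bt_E(F)\in k^\times c_{-\alpha}E^{-1}$.
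Let $d$ be a nonzero element of $D_\beta\cap D[m]_F$, so that $FdF^{-1}=\chi(\beta)t^{-m}d$.
Apply $\bt_E$ to this equation.
Conjugation by $c_{-\alpha}E^{-1}$ multiplies $\bt_E(d)$ by $\chi(\beta)^2\cdot\chi(\beta)^{-1}t^{-\ord_Ed}$.
Hence $\ord_Ed=m$.
It follows that $\ord_E$ and $\ord_F$ agree on the weight vectors of $\Ub$.
Both are computed on $\Ub$ as the minimum over weight components, so they agree on $\Ub$ and on $D$.
For $j\neq i$, relation (\ref{eq:EF}) gives $\partial_{F_i}(E_j)=\partial_{E_i}(F_j)=0$, so $v_i(E_j)=v_i(F_j)=0$.
The other values were noted above.

\textbf{\ref{val2}:} Let $u\in\Ub$ have $v_i(u)\geq0$ for all $i$.
By (\ref{eq:nilp}) and (K5), it generates a finite dimensional submodule $V$ for the adjoint action.
The left ideal $\mathfrak a=\{b\in B\mid bV\subseteq B\}$ is a submodule, because
\[
(h\cdot b)\,w=\sum h_{(1)}\cdot\big(b\,(S(h_{(2)})\cdot w)\big)\qquad\text{for $h\in U_q(\mathfrak g)$ and $w\in V$}.
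\]
It contains $c_\lambda$ for some dominant $\lambda$, so it contains the image of $\A(\lambda)$.
By (K3) it contains $1$, and so $u\in B$.
If $b\in B$ and $v_i(b)>0$, then this criterion gives $c_i^{-1}b\in B$.

\textbf{\ref{val3}:} By (\ref{eq:nilp}), $B(N)$ is the common kernel of the operators $\partial_X^N$ on $B$.
It is thus spanned by weight vectors that lie in isotypic components.
Let $b$ be such a vector, of weight $\beta$, in the component of highest weight $\nu$.
The representation theory of $U_q(\mathfrak{sl}_2)$ gives $|\langle\beta,\alpha_i^\vee\rangle|<N$ for all $i$,
and (K5) shows that $\nu-\beta$ has height less than $N'$.
So only finitely many $\nu$ occur.
The center of $\A$ maps into $k$, so each isotypic component of $B$ is finite dimensional by (K2).

For $N=1$ the same argument shows that $B(1)$ has weight zero and commutes with all generators, so $B(1)=k$.
Each $\deg_X$ is nonnegative on $B\setminus\{0\}$, so units lie in $B(1)$.

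\textbf{\ref{val4}:} Let $X$ have index $i$.
Choose a nonzero element $b$ of the ideal with as few components as possible in the spaces $D_\beta\cap D[m]_X$.
These spaces are joint eigenspaces of conjugation by the elements $c_1,\ldots,c_\ell,Xc_i$ of $B$, with distinct systems of eigenvalues.
If $b$ had two components, then for one of these elements $z$ and a suitable scalar $a$,
the element $zb-abz$ of the ideal would be nonzero and have fewer components.
\end{proof}

\subsection{Morita Equivalences}\label{sec:morita}

In this subsection $B$ and $B'$ are quantum conjugacy classes for $(G,q)$ and $(G',q')$, and $P$ is an invertible $(B,B')$-bimodule.
We place everything inside $D$ as in section \ref{sec:bimod}.
The first task is to match the two gradings.

\begin{proposition}\label{prop:torus}
The ranks $\ell$ and $\ell'$ are equal.
The primed simple roots can be renumbered, and the embedding of $P$ in $D$ chosen, so that for all $i$
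\[
c_i'\in k^\times c_i,\qquad v_i'=v_i,\qquad v_i(P)=0,\qquad c_iP=Pc_i=\{p\in P\mid v_i(p)>0\},
\]
and so that $P$ and $P^{-1}$ are spanned by weight vectors.
If $P=B=B'$ as subsets of $D$, then the embedding need not be changed.
\end{proposition}
\begin{proof}
Fix nonzero elements $p\in P$ and $r\in P^{-1}$.
Let $c'$ be one of the $c_i'$.
Then $I=Pc'P^{-1}$ is a prime ideal of $B$, and $v_j(c')=v_j(I)\geq0$ for all $j$.

\emph{Claim: $v_j(c')>0$ for some $j$.}
Suppose not, and put $b_n=p(c')^nr$ for $n\in\Z$.
Let $X$ be a generator. For $n\geq0$ we have $b_n\in B\subseteq D[\tau_X]$.
By Proposition \ref{prop:val}.\ref{val4}, the ideal $I^n=P(c')^nP^{-1}$ contains a nonzero homogeneous element $h$.
Since $b_{-n}h\in B$, we also have $b_{-n}\in D[\tau_X]$.
Proposition \ref{prop:lead}.\ref{lead1} now gives
\[
\deg_X(pr)+n\deg_Xc'=\deg_Xb_n\geq\ord_Xb_n=\ord_X(pr)\qquad\text{for all $n\in\Z$}.
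\]
Hence $\deg_Xc'=0$ for every $X$.
The elements $b_0,b_1,\ldots$ then lie in a single $B(N)$, so $c'$ is algebraic over $k$.
This is impossible, since $c'$ has value $1$ under one of the primed valuations. The claim follows.

For such a $j$ we can write $I=c_jI_1$, where $I_1$ is an ideal with $v_j(I_1)<v_j(I)$.
As $I$ is prime and does not contain $I_1$, it contains $c_j$. So $I=c_jB$.
By symmetry, the correspondence of ideals restricts to a bijection between the $c_i'B'$ and the $c_jB$.
After renumbering, $c_iP=Pc_i'$ for all $i$.
Lemma \ref{lem:val} gives $v_i=v_i'$ and describes $c_iP$.

The operators $\theta_i:p\mapsto c_ip(c_i')^{-1}$ are commuting bijections of $P$.
For all $n\in\Z$ we have $\theta_i^n(p)r\in B$, so
\[
\deg_X(pr)+n(\deg_Xc_i-\deg_Xc_i')=\deg_X(\theta_i^n(p)r)\geq0.
\]
Thus $\deg_Xc_i=\deg_Xc_i'$, and all the elements $\theta_i^n(p)r$ lie in a single $B(N)$.
Since $p$ was arbitrary, $\theta_i$ is locally finite. It is diagonalizable by Lemma \ref{lem:diag}.

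Choose a joint eigenvector $p_0$ of the $\theta_i$, and replace $P$ by $Pp_0^{-1}$.
Now $1\in P$ and $c_i'\in k^\times c_i$, and $P$ is spanned by weight vectors.
So is $P^{-1}$, being a subspace of $B'$ that is stable under each $\Ad c_i$.
Finally, replace $P$ by $Pc_\lambda$, with $\lambda$ chosen to make every $v_i(P)$ zero. This preserves the other properties.

If $P=B=B'$, then $c_iB=Bc_i'=c_i'B$.
So $c_i^{-1}c_i'$ is a unit of $B$, hence a scalar, and the remaining assertions hold as they stand.
\end{proof}

From now on we make these choices.
The primed and unprimed weight spaces of $D$ are then the same, since both are the joint eigenspaces of the $\Ad c_i$.
We index them by $Q$, and we regard $\chi_i'$ as a character of $Q$.
The eigenvalues of $\Ad c_i$ on the weight spaces form the infinite cyclic group generated by $q_{ii}$, and also the one generated by $q'_{ii}$.
Hence $q'_{ii}=q_{ii}^{\epsilon_i}$ with $\epsilon_i=\pm1$, and $E_i'\in D_{\epsilon_i\alpha_i}$.
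Each generator $X$ therefore has a \emph{partner} $X'$, the primed generator with the same index and the same weight.
Comparing $Xc_iX^{-1}=t_Xc_i$ with the primed version of this equation shows that $t_{X'}=t_X$.

\begin{proposition}\label{prop:main}
Let $X$ be a generator of index $i$, with partner $X'$.
Then $\chi_i'=\chi_i$ and $\deg_XX'\leq-1$, and $\bt_X(X')=\zeta_XX$ for some $\zeta_X\in k^\times$.
The operator
\[
\delta_X(p)=\zeta_X\,Xp-\chi_i(\beta)\,pX',\qquad p\in P\cap D_\beta,
\]
maps $P$ into itself and is locally nilpotent.
\end{proposition}
\begin{proof}
Let $\gamma$ be the weight of $X$, and write $\chi=\chi_i$, $\chi'=\chi_i'$ and $t=t_X$, so that $\chi(\gamma)=\chi'(\gamma)=t$.
Leading terms and degrees refer to $\tau_X$.
Recall that $\ord_X=v_i=\ord_{X'}$.
Fix a nonzero weight vector $r\in P^{-1}$, and let $p\in P\cap D_\beta$ be nonzero.
We have $Xc_i\in B$ and $X'c_i\in B'$, and $c_i$ commutes with weight vectors up to scalars. Hence
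\begin{equation}\label{eq:sandwich}
rX^Np\in\Ub{}'\qquad\text{and}\qquad p(X')^Nr\in\Ub\qquad\text{for all $N\in\N$}.
\end{equation}

\textbf{Step 1: $\deg X'\leq-1$.}
Write $\deg X'=s-1$.
The element $\tp(X')$ has weight $\gamma$ and degree $s-1$, so $\Ad X$ multiplies it by $\chi(\gamma)t^{s-1}=t^s$.
Equivalently, $\tp(X')X\tp(X')^{-1}=t^{-s}X$.
Put $y_N=rX^Np$.
Since $\tp(p)$ is an eigenvector of $\Ad X$, we have $\tp(y_N)\in k^\times\tp(y_0)X^N$.

Let $y_0$ have weight $\beta_0$, and let $m_0=v_i(y_0)$.
Then $y_N$ has weight $\beta_0+N\gamma$, and $v_i(y_N)=m_0-N$.
By (\ref{eq:sandwich}), $y_N$ is a finite sum of components in the spaces $D[m]_{X'}$ with $m\geq m_0-N$.
On such a component $\Ad X'$ acts as $\chi'(\beta_0)t^{N+m}$.
All these eigenvalues lie in $\chi'(\beta_0)t^{m_0}\,t^\N$.
Lemma \ref{lem:onesided} gives $s\leq0$.

\textbf{Step 2: the bottom term of $X'$.}
Put $Y=\bt(X')$. It has weight $\gamma$ and degree $-1$.
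Let $d$ be a weight vector of weight $\nu$ with $v_i(d)=m$.
Proposition \ref{prop:lead}.\ref{lead3}, applied to $\tau_{X'}$, shows that
\[
v_i\big(X'd(X')^{-1}-\chi'(\nu)t^md\big)>m.
\]
Taking bottom terms for $\tau_X$, we obtain
\begin{equation}\label{eq:Y}
Y\bt(d)Y^{-1}=\chi'(\nu)\,t^m\bt(d).
\end{equation}

\textbf{Step 3: a polynomial identity.}
Define an operator on $D_\beta$ by $\vartheta(d)=Y^{-1}dX'$.
It preserves $v_i$, and by Step 1 it does not increase $\deg$.
By (\ref{eq:Y}), the operator $1-\chi'(\beta)t^m\vartheta$ sends elements with $v_i\geq m$ to elements with $v_i\geq m+1$.
Since $v_i(p)\geq0$, the element
\[
p_N=\prod_{m=0}^{N-1}\big(1-\chi'(\beta)t^m\vartheta\big)(p)
\]
satisfies $v_i(p_N)\geq N$ and $\deg p_N\leq\deg p$.
On the other hand, $p_Nr$ is a linear combination of the elements $Y^{-j}p(X')^jr$, so it lies in $D[\tau_X]$ by (\ref{eq:sandwich}).
Proposition \ref{prop:lead}.\ref{lead1} forces $p_N=0$ for large $N$.

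\textbf{Step 4: $Y$ is a scalar multiple of $X$.}
By Step 3, $\vartheta$ has an eigenvector $d$. This means that $dX'd^{-1}\in k^\times Y$.
Hence $v_j(Y)=v_j(X')$ for all $j$.
We have $v_j(X')=v_j'(X')=-\delta_{ij}=v_j(X)$, so the weight zero element $\zeta=YX^{-1}$ has $v_j(\zeta)=0$ for all $j$.

Put $\psi=\chi'/\chi$.
By (\ref{eq:Y}), $\Ad\zeta$ acts on $D_\nu\cap D[m]_X$ as $\psi(\nu)$, for every $m$.
So it acts as $\psi(\nu)$ on $\Ub\cap D_\nu$.
In particular $\zeta E_j=\psi(\alpha_j)E_j\zeta$, that is, $\tau_{E_j}(\zeta)=\psi(\alpha_j)^{-1}\zeta$.
As $v_j(\zeta)=0$, Proposition \ref{prop:lead}.\ref{lead3} gives $\psi(\alpha_j)=1$.
Thus $\chi'=\chi$, and $\zeta$ is central in $D$. So $\zeta\in k^\times$, and we put $\zeta_X=\zeta$.

\textbf{Step 5: the operator $\delta_X$.}
Extend $\delta_X$ to all weight spaces of $D$ by the same formula.
Since $\chi(\beta+m\gamma)=\chi(\beta)t^m$, induction gives $\delta_X^N(p)=Y^Np_N$.
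This vanishes for large $N$.
Also $\delta_X(p)\in c_i^{-1}P$ and $v_i(\delta_X(p))=v_i(Yp_1)\geq0$.
The description of $c_iP$ in Proposition \ref{prop:torus} shows that $\delta_X(p)\in P$.
\end{proof}

\begin{definition}
Let $M$ be an $\A$-subbimodule of a $U$-bimodule.
It is a \emph{Harish-Chandra bimodule} if it has a grading $M=\bigoplus_\mu M_\mu$ by integral weights of $[\mathfrak g,\mathfrak g]$
such that the following hold for $m\in M_\mu$.
\begin{enumerate}
\item For $\lambda\in\Lambda$, the element $c_\lambda m$ is a scalar multiple of $mc_\lambda$. For $\lambda\in Q$ the scalar is $q^{-2(\lambda,\mu)}$.
\item For each generator $X$ of index $i$, the operator $m\mapsto Xm-q^{(\alpha_i,\mu)}mX$ preserves $M$ and is locally nilpotent.
\end{enumerate}
\end{definition}

In other words, the adjoint action of the quantum group is defined and locally finite on $M$.

\begin{theorem}\label{thm:morita}
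Let $B$ and $B'$ be quantum conjugacy classes for $(G,q)$ and $(G',q')$, and let $P$ be an invertible $(B,B')$-bimodule.
Then there is a standard isomorphism $\sigma:U\to U'$ such that $P$ is a Harish-Chandra bimodule
when $\A$ acts on the left through $B$, and on the right through $\sigma$ and $B'$.
\end{theorem}
\begin{proof}
Evaluating $\chi_i'=\chi_i$ at $\alpha_j$ gives $(q'_{ij})^{\epsilon_j}=q_{ij}$.
Both matrices are symmetric, so $\epsilon_i=\epsilon_j$ whenever $q'_{ij}\neq1$.
Hence all the $\epsilon_i$ are equal.
Since $q_{ij}^2=q_{ii}^{a_{ij}}$, the Cartan matrices agree.
So there is a standard isomorphism $U\to U'$ that sends each generator to a multiple of its partner.
Using it, we may assume that $U'=U$, and that $X'$ and $c'_\lambda$ are the images of $X$ and $c_\lambda$ under the second map $U\to D$.
Then $c'_\lambda\in k^\times c_\lambda$ for all $\lambda$.

Fix $i$. Drop it from the notation, except in $q_i$, and put $t=q_i^2$.
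Write $c'_{-\alpha}=\xi c_{-\alpha}$ with $\xi\in k^\times$.
For $p\in P\cap D_\beta$, put $\chi=\chi_i(\beta)$, and define
\[
\mathsf Ep=\delta_E(p)=\zeta_EEp-\chi\,pE',\qquad \mathsf Fp=\chi^{-1}\delta_F(p)=\chi^{-1}\zeta_FFp-pF'.
\]
In the commutator of these operators, the terms $EpF'$ and $FpE'$ cancel.
Using (\ref{eq:EF}) on both sides of $p$, and $c_{-\alpha}p=\chi^2pc_{-\alpha}$, we find
\begin{align*}
(\mathsf E\mathsf F-\mathsf F\mathsf E)p
&=\zeta_E\zeta_F\chi^{-1}(c_{-\alpha}-1)p-\chi\,p(\xi c_{-\alpha}-1)\\
&=(\zeta_E\zeta_F-\xi)\,\chi\,pc_{-\alpha}+(\chi-\zeta_E\zeta_F\chi^{-1})\,p.
\end{align*}
Take $p$ with $v_i(p)=0$.
The left side lies in $P$, while $v_i(pc_{-\alpha})=-2$. Therefore $\zeta_E\zeta_F=\xi$,
and the commutator acts on $P\cap D_\beta$ as $\chi-\xi\chi^{-1}$.

Now take a nonzero weight vector $p$ with $\mathsf Ep=0$, and let $n$ be maximal with $\mathsf F^np\neq0$. Then
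\[
0=\mathsf E\mathsf F^{n+1}p=\sum_{m=0}^n(\chi t^{-m}-\xi\chi^{-1}t^m)\,\mathsf F^np,
\]
so $\xi=\chi^2t^{-n}$. Since $\chi^2=t^{\langle\beta,\alpha^\vee\rangle}$, we have $\xi=q_i^{-2n_i}$ for an integer $n_i$.

Let $\mu_0$ be the integral weight with $\langle\mu_0,\alpha_i^\vee\rangle=n_i$ for all $i$, and assign the degree $\mu=\beta+\mu_0$ to $P\cap D_\beta$.
Put $a_i=q_i^{n_i}\zeta_E$, so that $a_i^{-1}=q_i^{n_i}\zeta_F$. For $p$ of degree $\mu$ we then have
\begin{gather*}
c_{-\alpha}p=q^{2(\alpha,\mu)}pc'_{-\alpha},\\
Ep-q^{(\alpha,\mu)}p\,(a_i^{-1}E')=\zeta_E^{-1}\delta_E(p),\qquad
Fp-q^{(\alpha,\mu)}p\,(a_iF')=\zeta_F^{-1}\delta_F(p).
\end{gather*}
By Proposition \ref{prop:main}, $P$ is a Harish-Chandra bimodule once the right action is twisted by the standard automorphism
$E_i\mapsto a_i^{-1}E_i$, $F_i\mapsto a_iF_i$.
\end{proof}

A \emph{highest weight module} of highest weight $\eta:\Lambda\to k^\times$ is generated by a nonzero vector
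that is killed by the $E_i$ and on which each $c_\lambda$ acts as $\eta(\lambda)$.
The theorem implies that a Morita equivalence can only move highest weights by integral amounts.

\begin{corollary}\label{cor:weights}
Let $B$ and $B'$ be Morita equivalent quantum conjugacy classes for the same pair $(G,q)$.
If $\Ub{}'$ has a highest weight module of highest weight $\eta'$, then $\Ub$ has one whose highest weight $\eta$ satisfies
\[
\eta(\alpha_i)\in q_i^{2\Z}\,\eta'(\alpha_{\pi i})\qquad\text{for all $i$},
\]
where $\pi$ is a diagram automorphism.
\end{corollary}
\begin{proof}
After twisting by $\sigma$ we may assume that $P$ is a Harish-Chandra bimodule, and we take $\pi=1$.
Let $L$ be the given module.
The bimodule $\Ub P=P\Ub{}'$ is invertible, so $M=P\Ub{}'\otimes_{\Ub{}'}L$ is nonzero.
Let $p_1,\ldots,p_s$, of degrees $\mu_1,\ldots,\mu_s$, generate $P$ on the right. Then $M=\sum_jp_j\otimes L$.
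So $M$ is spanned by joint eigenvectors of the $c_\lambda$ on which $c_{\alpha_i}$ acts as $q^{-2(\alpha_i,\nu)}\eta'(\alpha_i)$,
where $\nu\leq\mu_j$ for some $j$.
An eigenvector with maximal $\n u$-label, that is, with $\nu$ maximal among those that occur, is killed by every $E_i$.
\end{proof}

\subsection{Isomorphisms}\label{sec:iso}

\begin{theorem}\label{thm:iso}
Every isomorphism between quantum conjugacy classes $B$ and $B'$ is induced by a standard isomorphism $U\to U'$.
In particular, $B\cong B'$ if and only if some standard isomorphism carries $\J$ onto $\J'$.
\end{theorem}
\begin{proof}
Identify $B$ with $B'$ by the given isomorphism, and take $P=B$.
Proposition \ref{prop:torus} applies without a change of embedding, so $\Ub=\Ub{}'$.
As in the proof of Theorem \ref{thm:morita}, we may assume that $U'=U$,
and that $X'$ and $c'_\lambda$ are the images of $X$ and $c_\lambda$ under the second map $U\to D$.

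Now $X'\in\Ub\subseteq D[\tau_X]$, and $\deg_XX'\leq-1=\ord_XX'$ by Proposition \ref{prop:main}.
So $X'$ is homogeneous, and $X'=\zeta_XX$.
Write $c'_\lambda=\xi(\lambda)c_\lambda$. Relation (\ref{eq:EF}) gives
\[
\zeta_{E_i}\zeta_{F_i}(c_{-\alpha_i}-1)=\xi(-\alpha_i)c_{-\alpha_i}-1.
\]
Since $c_{-\alpha_i}$ is not a scalar, $\zeta_{E_i}\zeta_{F_i}=\xi(\alpha_i)=1$.
Thus the two maps $U\to D$ differ by a standard automorphism.
\end{proof}

Let $\Gamma$ denote the automorphism group of the Dynkin diagram.

\begin{corollary}
Let $G$ be simple, and let $B$ be a quantum conjugacy class. Then
\[
\Aut(B)\cong\Hom(Q,k^\times)\rtimes H,
\]
where $H$ is the stabilizer of $\J$ in the finite group $\Hom(\Lambda/Q,k^\times)\rtimes\Gamma$.
\end{corollary}
\begin{proof}
The ideal $\J$ is graded, so $\Hom(Q,k^\times)$ preserves it.
Distinct standard automorphisms act differently on $\Ub$,
because the $E_i$ are nonzero there and have distinct weights, and the $c_\lambda$ are nonzero.
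\end{proof}

\section{The Reflection Equation Algebras}\label{sec:rea}

Let $\F$ be the center of $\Fract U$. Then $\A\F$ is a quantum conjugacy class over $\F$, and we think of it as the generic class.
An isomorphism between reflection equation algebras identifies their division rings, and hence their generic classes.
An invertible bimodule $P$ likewise gives an invertible bimodule $P\F$ between the generic classes.
So section \ref{sec:class} applies over $\F$, and it remains to show that the coefficients lie in $k$.

\begin{lemma}\label{lem:coeff}
The units of $U$ are the nonzero scalar multiples of the $c_\lambda$.
If $\zeta\in\F^\times$ and both $\zeta E_i$ and $\zeta^{-1}F_i$ lie in $U$, then $\zeta$ is a central unit of $U$.
\end{lemma}
\begin{proof}
By (K1), the filtration degree is additive on products.
So units have degree zero and lie in the Laurent polynomial ring $U^0$ spanned by the $c_\lambda$. This proves the first statement.
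The elements $\zeta E_i$ and $\zeta^{-1}F_i$ have nonzero weights, so they have positive degrees, and their product has degree two.
Hence each has degree one. This gives $\zeta E_i\in U^0E_i$ and $\zeta^{-1}F_i\in U^0F_i$, so $\zeta^{\pm1}\in U^0$.
\end{proof}

\begin{theorem}\label{thm:autG}
Let $G$ and $G'$ be simply connected simple groups.
\begin{enumerate}
\item Every isomorphism $\A_q(G)\to\A_{q'}(G')$ is standard. In particular
\[
\Aut(\A_q(G))\cong\big(\Hom(Q,k^\times)\times\Hom(\Lambda/Q,k^\times)\big)\rtimes\Gamma.
\]
\item The algebras $\A_q(G)$ and $\A_{q'}(G')$ are Morita equivalent if and only if they are isomorphic.
This happens exactly when $G\cong G'$ and $q'=q^{\pm1}$, except that in types $A_1$ and $B_\ell$ the values $q'=-q^{\pm1}$ are also allowed.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:iso}, an isomorphism $\phi$ has the form given in Definition \ref{def:standard},
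with $\xi(\lambda)$ and $a_i$ in the center of $\Fract U'$.
It sends each $c_i$ to a central multiple of $c'_{\pi i}$, and $\xi(\omega_i)=\phi(c_i)(c'_{\pi i})^{-1}$ lies in $U'$.
This element has finite order, since $\Lambda/Q$ is finite.
By Lemma \ref{lem:coeff} it is a scalar.
Hence $\phi$ extends to an isomorphism $U\to U'$.
The same lemma shows that each $a_i$ is a central unit of $U'$.
No $c'_\lambda$ with $\lambda\neq0$ is central, so $a_i\in k^\times$.

By Theorem \ref{thm:morita}, a Morita equivalence forces the matrices $(q'_{ij})$ and $(q_{ij}^{\pm1})$ to agree up to renumbering.
When they agree, a standard isomorphism exists.
The greatest common divisor of the integers $(\alpha_i,\alpha_j)$ is $2$ in types $A_1$ and $B_\ell$, and $1$ in all other types.
This gives the stated conditions on $q'$.
\end{proof}

\begin{theorem}\label{thm:autM}
Let $n,n'\geq2$.
\begin{enumerate}
\item The automorphisms of $\A_q(\Mat_n)$ are the maps
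\[
u^i_j\mapsto\xi\,b_ib_j^{-1}u^i_j,\qquad \xi,b_1,\ldots,b_n\in k^\times.
\]
In particular $\Aut(\A_q(\Mat_n))\cong(k^\times)^n$.
\item The algebras $\A_q(\Mat_n)$ and $\A_{q'}(\Mat_{n'})$ are Morita equivalent if and only if they are isomorphic.
This happens exactly when $n=n'$ and $q'=q^{\pm1}$, except that for $n=2$ the values $q'=-q^{\pm1}$ are also allowed.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $G=\GL_n$. Since $c_n\in\F$, we have $\A_q(\Mat_n)\F=\A\F$.
The second assertion now follows as in Theorem \ref{thm:autG},
because a standard isomorphism with $\pi=1$ preserves the decomposition in (K4).

Give $U$ the $\Z$-grading in which $E_i$ and $F_i$ have degree zero and $c_\lambda$ has degree $|\lambda|=\lambda_1+\cdots+\lambda_n$.
Then $\A_q(\Mat_n)$ is generated in degree one.
The listed maps are automorphisms, since they come from this grading and the weight grading.

Let $\phi$ be any automorphism.
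By Theorem \ref{thm:iso}, its extension to $\Fract U$ satisfies
\[
\phi(c_\lambda)=\xi^{|\lambda|}c_{\pi\lambda},\qquad\phi(E_i)=a_iE_{\pi i},\qquad\phi(F_i)=a_i^{-1}F_{\pi i},
\]
where $\xi,a_i\in\F^\times$ and $\pi$ is either the identity or $-w_0$.
For $n=2$ we have $c_{-w_0\lambda}=c_2^{-|\lambda|}c_\lambda$, so in that case we may take $\pi=1$.

The element $\xi=\phi(c_1)c_{\pi\omega_1}^{-1}$ is central in $U$.
It therefore lies in $Z[c_n^{-1}]$, where $Z$ is the center of $\A_q(\Mat_n)$; see (K2) and (K4).
Write $\xi=\eta c_n^m$, with $\eta\in Z$ not divisible by $c_n$. Then
\[
\phi(c_n)=\eta^nc_n^{\,mn\pm1},
\]
with the plus sign when $\pi=1$.
But $\phi(c_n)$ is an irreducible element of the polynomial ring $Z$.
Hence $\eta\in k^\times$ and $mn\pm1=1$.
The minus sign would require $mn=2$, which is impossible for $n\geq3$.
So $\pi=1$, $m=0$ and $\xi\in k^\times$.

It follows that $\phi$ preserves $U$.
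By Lemma \ref{lem:coeff}, $a_i\in k^\times c_n^{m_i}$ for some integers $m_i$.
The elements $\phi(u^i_{i+1})=\xi a_iu^i_{i+1}$ and $\phi(u^{i+1}_i)=\xi a_i^{-1}u^{i+1}_i$ have degrees $1+nm_i$ and $1-nm_i$.
Both degrees are nonnegative, so $m_i=0$.
Thus $\phi$ is one of the listed maps, with $b_ib_{i+1}^{-1}=a_i$.
\end{proof}

For $n=2$, the first assertion of Theorem \ref{thm:autM} is the theorem of \cite{Eb}.

\section{Appendix}

We verify here that Definition \ref{def:class} includes the quantizations of regular conjugacy classes that come from Verma modules.
The annihilators of these modules are studied in depth in \cite{JL3}.

\begin{proposition}\label{prop:verma}
Let $M$ be the Verma module over $U$ with highest weight $\eta:\Lambda\to k^\times$.
The image $B$ of $\A$ in $\End(M)$ is a quantum conjugacy class.
\end{proposition}
\begin{proof}
The module $M$ is free of rank one over the domain $U^-$ generated by the $F_i$, with the highest weight vector $w$ as a basis.
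Let $b\in B$ be a nonzero weight vector that is killed by every $\partial_{F_i}$.
Then $b(uw)\in k^\times u\,b(w)$ for all weight vectors $u\in U^-$.
Hence $b(w)\neq0$, and $b$ is injective on $M$.

Suppose that $ab=0$ for nonzero weight vectors $a,b\in B$.
Fix $i$, write $\partial=\partial_{F_i}$, and let $m$ and $n$ be maximal with $\partial^m(a)\neq0$ and $\partial^n(b)\neq0$.
The twisted Leibniz rule shows that $\partial^{m+n}(ab)$ is a nonzero multiple of $\partial^m(a)\partial^n(b)$,
since $q$ is not a root of unity.
So the latter product is zero.
The adjoint action is locally finite, so by repeating this step with various $i$ we reach a zero product of nonzero elements killed by every $\partial_{F_i}$.
This contradicts the first paragraph.
Hence the graded ring $B$ is a domain, and so is its localization $\Ub$, the image of $U$.
It is noncommutative because $F_i$ does not commute with $c_i$.

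Every nonzero ideal of $\Ub$ meets $B$ and is stable under the $\partial_{F_i}$, so it contains an injective operator.
The Verma module $M$ has finite length, so it has a simple submodule $L$, and $L$ is faithful over $\Ub$.
As $L$ is a highest weight module, its endomorphism ring is $k$.
The center of $\Fract\Ub$ embeds in the endomorphism ring of any faithful simple module \cite[II.7]{BG}, so it is $k$.
\end{proof}

\end{document}
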